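\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\Itot}{\mathcal{I}^{\mathrm{tot}}}
\newcommand{\Dc}{\mathcal{D}_{\mathrm{crys}}}
\newcommand{\Dr}{\mathcal{D}_{\mathrm{rig}}}
\newcommand{\Hf}{\mathrm{H}^1_{f,\mathrm{unr}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Hom}{Hom}
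\DeclareMathOperator{\Ps}{Ps}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spm}{Spm}
\DeclareMathOperator{\Tr}{Tr}

\title[Siegel eigenvarieties at Saito--Kurokawa points]{A short proof of the smoothness criterion for Siegel eigenvarieties at Saito--Kurokawa points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a $p$-ordinary newform of weight $2k-2$ and sign $-1$, and let $\pi_\alpha$ be the semi-ordinary $p$-stabilization of its Saito--Kurokawa lift. Berger and Betina proved that the components of the paramodular Siegel eigenvariety through $\pi_\alpha$ are stable. They also bounded the tangent space at $\pi_\alpha$ in terms of the Selmer group of $\rho_f(k-1)$, and deduced smoothness when this group is a line. We give a simpler proof of their theorem. It applies $p$-adic Hodge theory in families to a single free module of rank two, controls ramification away from $p$ by the vanishing of a minor, and obtains stability from the same computation. The Steinberg assumption of the original theorem is not needed.
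\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. If the Galois representation at a point of an eigenvariety is reducible, the local geometry there reflects the Selmer groups of extensions between its constituents. Bella\"iche and Chenevier developed this principle for the eigencurve \cite{BC06} and for unitary groups \cite{BC09}. For $\mathrm{GSp}_4$, Skinner and Urban \cite{SU} deformed Saito--Kurokawa lifts to construct Selmer classes. Berger and Betina \cite{BB} then studied the eigenvariety of Andreatta, Iovita and Pilloni \cite{AIP} at these points and found a criterion for smoothness. The purpose of this paper is to give a simpler proof of their main theorem.

We first describe the setting. Let $k\geq 2$, let $N$ be prime to $p$, and let $f\in \mathrm{S}_{2k-2}(\Gamma_0(N))$ be a newform of sign $-1$ which is ordinary at $p$. Write $\alpha$ for the unit root of its Hecke polynomial at $p$, $\rho_f$ for its $p$-adic Galois representation, and $\cF$ for the Hida family through its ordinary stabilization $f_\alpha$. The Saito--Kurokawa lift of $f$ is a cusp form of weight $(k,k)$ for the paramodular group $\Delta$ of level $N$.\footnote{In \cite{BB} the group $\Delta$ has level $\ell$ at each prime $\ell\mid N$, which is the same thing for squarefree $N$. Our arguments only use that the level of $\Delta$ divides $N$.} It has a $p$-stabilization $\pi_\alpha$ on which the operators $U_0$ and $U_1$, normalized as in \cite{SU,BB}, act by $\alpha$ and $p\alpha$.

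Let $\cE_\Delta$ be the cuspidal Siegel eigenvariety of tame level $\Delta$. It is reduced and equidimensional of dimension $2$, maps to the weight space $\cW$, and carries a $4$-dimensional Galois pseudo-character $\Ps_{\cE}$. At the point $\pi_\alpha$ this specializes to
\[
\epsilon^{2-k}+\Tr\rho_f+\epsilon^{1-k},
\]
where $\epsilon$ is the cyclotomic character. The lifts of the members of $\cF$ form a curve $\mathrm{SK}(\cF)$ through $\pi_\alpha$ \cite[Prop.~4.2.5]{SU}. Let $(\cT,\gm)$ be the local ring of $\cE_\Delta$ at $\pi_\alpha$ and $L$ its residue field. Denote by $\mathfrak t_{\pi_\alpha}$ the tangent space of $\cT$, and by $\mathfrak t^0_{\pi_\alpha}$ that of the fibre of the weight map.

\begin{defn}
An irreducible affinoid of dimension $2$ in $\cE_\Delta$ is \emph{stable} if $\Ps_\cE$ is absolutely irreducible outside a proper closed subset of it.
\end{defn}

We will use two assumptions, both taken from \cite{BB}.
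\begin{itemize}
\item $(\mathbf{BK})$ The Bloch--Kato Selmer group $\Hf(\Q,\ad^0\rho_f)$ vanishes.
\item $(\mathbf{L})$ If $k=2$, then $L_p(f_\alpha,\omega_p^{-1},T=p)\neq0$.
\end{itemize}
As in \cite[\S5.1]{BB}, the number in $(\mathbf L)$ is the value of the cyclotomic $p$-adic $L$-function at the point corresponding to the twist $\rho_f=\rho_f^\vee(-1)$, one step from the centre.

\begin{thm}\label{main}
Put $s=\dim\Hf(\Q,\rho_f(k-1))$.
\begin{enumerate}
\item Every irreducible affinoid of dimension $2$ in $\cE_\Delta$ containing $\pi_\alpha$ is stable.
\item Assume $(\mathbf{BK})$ and $(\mathbf L)$. Then
\[
2\leq\dim\mathfrak t_{\pi_\alpha}\leq 1+s^2\qquad\text{and}\qquad\dim\mathfrak t^0_{\pi_\alpha}\leq s^2 .
\]
The reducibility locus of $\Ps_\cE$ in $\Spec\cT$ is the irreducible regular curve defined by $\mathrm{SK}(\cF)$. If $s=1$, then $\cE_\Delta$ is smooth at $\pi_\alpha$ and this curve is a principal Weil divisor.
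\end{enumerate}
\end{thm}

In particular, under the assumptions of (ii), a singularity at $\pi_\alpha$ forces $s\geq2$.

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.2]{BB}, which has two further assumptions. The first is that $\alpha\neq1$ when $k=2$. This always holds, because $\alpha$ has complex absolute value $p^{k-3/2}$. The second, $(\mathbf{St})$, requires $k$ to be even and $f$ to be Steinberg with local sign $+1$ at every $\ell\mid N$. We do not use it. We also note that $(\mathbf{BK})$ is a theorem of Newton and Thorne \cite{NT} when $f$ does not have complex multiplication.
\end{rem}

\subsection{Sketch of the proof of Theorem \ref{main}}
We realize the pseudo-character by matrices over a product of fields, in an eigenbasis of one Frobenius element at $p$. The blocks are numbered $1,2,3$ after the constituents $\epsilon^{2-k},\rho_f,\epsilon^{1-k}$, and the entries of the $(i,j)$ block span a $\cT$-module $\cT_{ij}$. In this basis semi-ordinarity says that certain entries vanish on the decomposition group at $p$. This gives at once the local conditions at $p$ for all extensions involving $\rho_f$ (\S\ref{sec:gma}).

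The same vanishing makes the four corner entries a representation of the decomposition group. Since $\rH^1(\Q_p,\epsilon^{-1})$ is a line, this representation can be realized on a \emph{free} module of rank two over a neighbourhood of $\pi_\alpha$. Its crystalline period then extends to every thickening of $\pi_\alpha$ by linear algebra. This one period shows that the extensions of $\epsilon^{1-k}$ by $\epsilon^{2-k}$ are crystalline, and it determines the two characters along the reducibility locus (\S\ref{sec:crys}).

At $\ell\mid N$, the conductor at nearby classical points is at most that of $f$. This forces a minor to vanish, and so the same extensions are unramified. They are therefore trivial, which means that $\cT_{13}=\cT_{12}\cT_{23}$. Stability follows from this equality (\S\ref{sec:stable}). Finally we count generators, and check on tangent vectors that $\gm$ is generated by the reducibility ideal and one weight variable (\S\ref{sec:smooth}).

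\subsection{Relationship to other results in the literature}
The only earlier proof known to us is that of \cite{BB}. We keep its arithmetic inputs, namely Kato's theorems and the classification of paramodular forms. We also keep its way of counting generators of the reducibility ideal, which comes from \cite[Ch.~8--9]{BC09}.

The rest is replaced. In \cite{BB}, stability is deduced from \cite[Theorem 3.2.9]{SU}, which shows that reducible ordinary families are endoscopic or CAP. The local conditions are obtained from torsion-free sheaves of generic ranks $4$, $3$ and $2$, the theory of periods for such sheaves \cite[\S3.4, \S4.3]{BC09}, the constant weight lemma, and families of Weil--Deligne representations. The argument also uses an anti-involution and an ordinary deformation ring. None of these appears below, and the weight $k=2$ differs from the others only in the vanishing of one Selmer group.

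Several of our devices are borrowed. Diagonalizing an element of a decomposition group is familiar from the work of Wiles \cite{Wi}. The use of a one-dimensional Ext group to realize a pseudo-character over a local ring comes from \cite{BC06}; here it is applied to a local subquotient. The continuation of crystalline periods is due to Kisin \cite{Ki}, and its proof by a perfect complex follows Kedlaya, Pottharst and Xiao \cite{KPX}. Lemma \ref{minor} is a variant of the monodromy argument of \cite[\S8.2]{BC09} and \cite[\S4]{BB}.

More recently, Manji, Th{\o}gersen and Wu \cite{MTW} bounded tangent spaces at Saito--Kurokawa points of small parabolic eigenvarieties, and Clare-Hunt \cite{CH} proved rigidity at certain non-cuspidal Saito--Kurokawa points. Both works concern other refinements and use the machinery of \cite{BC09}.

\subsection*{Notation and conventions}
\begin{enumerate}
\item $G$ is the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. We write $G_\ell\supset I_\ell$ for the local Galois group and inertia group at $\ell$.
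\item Frobenius elements are geometric. The character $\epsilon$ has Hodge--Tate weight $-1$, and $\varphi$ acts on $\Dc(\epsilon^{-1})$ by $p$.
\item $\psi_a$ is the unramified character of $G_p$ sending Frobenius to $a$. Thus $\det\rho_f=\epsilon^{3-2k}$, and $G_p$ acts by $\psi_\alpha$ on a line $\rho_f^+\subset\rho_f$. The character $\psi_\alpha$ has infinite order.
\item $\Hf(\Q,V)$ consists of the classes that are crystalline at $p$ and unramified elsewhere.
\item $\kappa_1,\kappa_2$ are the two weight functions, and $\epsilon^{\kappa_1},\epsilon^{\kappa_2}$ the corresponding universal characters. The functions $\kappa_i-k$ are local parameters of $\cW$ at $(k,k)$.
\item A \emph{linear form} on a $\cT$-module is a $\cT$-linear map to $L=\cT/\gm$.
\end{enumerate}

\section{Classical points and Selmer groups}\label{sec:inputs}

\subsection{Neighbourhoods of $\pi_\alpha$}
By construction, $\cE_\Delta$ is covered by affinoids which are finite and torsion-free over affinoid subdomains of $\cW$, and generated over them by $U_0,U_1$ and the Hecke operators at primes not dividing $Np$. The latter operators can be expressed in terms of $\Ps_\cE$ and the weight.

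It follows that $\pi_\alpha$ has a basis of affinoid neighbourhoods $\cU=\Spm A$ that are finite and torsion-free over a polydisc around $(k,k)$, with $\pi_\alpha$ the only point above $(k,k)$. Each irreducible component of $\cU$ surjects onto the polydisc \cite[\S6.2]{Ch}, so it contains $\pi_\alpha$. Hence $A\subset\cT$, and the Henselian ring $\cT$ is the union of these subrings. We shrink $\cU$ freely within this basis.

Put $F=U_1/U_0$. We may assume that $L\subset A$, and that $|U_0/\alpha-1|<1$ and $|F/p-1|<1$ on $\cU$. It is convenient to twist, so we set
\[
\Ps=\epsilon^{\kappa_2-2}\Ps_\cE:G\to A,\qquad
\eta_+=\psi_{U_0}\,\epsilon^{\kappa_2-2},\qquad
\eta_-=\psi_{U_0}^{-1}\epsilon^{1-\kappa_1}.
\]
Modulo $\gm$, the pseudo-character $\Ps$ is the trace of
\[
\varrho=\varrho_1\oplus\varrho_2\oplus\varrho_3,\qquad \varrho_1=1,\quad\varrho_2=\rho_f(k-2),\quad\varrho_3=\epsilon^{-1}.
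\]
For $z\in\cU$, let $\rho_z$ be the semisimple representation with trace $\Ps(z)$. Let $\Sigma\subset\cU$ be the set of points of integral weight $(l_1,l_2)$ with $l_1-3\geq l_2\geq4$. These weights are Zariski dense in the polydisc, so $\Sigma$ is Zariski dense in every component of $\cU$.

\begin{prop}\label{classical}
Let $z\in\Sigma$ have weight $(l_1,l_2)$.
\begin{enumerate}
\item $\rho_z|_{G_p}$ has a filtration with graded pieces $\eta_{+,z}$ (the subobject), $P_z$ and $\eta_{-,z}$. Here $P_z$ is absolutely irreducible and crystalline of weights $0$ and $l_1-l_2+1$, and $F(z)$ is an eigenvalue of $\varphi$ on $\Dc(P_z)$.
\item For $\ell\mid N$, the conductor exponent of $\rho_z$ at $\ell$ is at most $\mathrm{ord}_\ell(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
The slopes of $U_0$ and $U_1$ at $z$ are $0<l_2-3$ and $1<l_1-l_2+1$. So $z$ is classical by \cite[Theorem 7.1.1]{AIP}; let $\pi$ be the corresponding automorphic representation.

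(i) The component $\pi_p$ is a constituent of the unramified principal series whose parameters are the values at $z$ of
\[
U_0,\qquad Fp^{l_2-2},\qquad F^{-1}p^{l_1-1},\qquad U_0^{-1}p^{l_1+l_2-3}.
\]
Their valuations are $0$, $l_2-1$, $l_1-2$ and $l_1+l_2-3$. No two of them have ratio $p$, so this principal series is irreducible \cite[\S2.2]{RS} and $\pi_p$ is unramified. Therefore $\rho_z(2-l_2)$ is crystalline, with these Frobenius eigenvalues and with weights $0$, $l_2-2$, $l_1-1$, $l_1+l_2-3$ (see \cite{We,Ur} or \cite[Theorem 3.5]{Mok}).

The first eigenline and the sum of the first three eigenlines are weakly admissible, since their slopes equal the smallest possible sums of weights. This gives the filtration. The middle piece is irreducible because neither of its slopes equals one of its weights.

(ii) A holomorphic paramodular eigenform of cohomological weight is of general type or of Saito--Kurokawa type (\cite[Lemma 2.5]{Sc1}, \cite[Prop.~5.2]{Sc2}). As $l_1\neq l_2$, the representation $\pi$ is of general type. Its paramodular local components are then generic \cite[\S1]{Sc1}, so the minimal paramodular level of $\pi_\ell$ is the conductor of its parameter \cite[\S7.5]{RS}. By local--global compatibility up to Frobenius semisimplification \cite[Theorem 3.5]{Mok}, this is the conductor of $\rho_z$ at $\ell$.
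\end{proof}

As in \cite{BB}, the results quoted in (ii) rest on Arthur's classification for $\mathrm{GSp}_4$.

\subsection{Selmer groups}
For an integer $j$, put
\[
\Sel(j)=\ker\big(\rH^1(G,\rho_f(j))\to\rH^1(G_p,(\rho_f/\rho_f^+)(j))\big).
\]
Let $\mathfrak b\subset\ad^0\rho_f$ be the stabilizer of $\rho_f^+$ and $\mathfrak n\subset\mathfrak b$ its nilpotent line. Call a class in $\rH^1(G,\ad^0\rho_f)$ \emph{ordinary} if its restriction to $G_p$ comes from a class in $\rH^1(G_p,\mathfrak b)$ whose image in $\rH^1(G_p,\mathfrak b/\mathfrak n)$ is unramified.

\begin{prop}\label{selmer}\
\begin{enumerate}
\item $\Hf(\Q,\epsilon)=0$, and $\dim\rH^1(G,\epsilon^{-1})=\dim\rH^1(G_p,\epsilon^{-1})=1$.
\item $\dim\Sel(k-1)\leq s$.
\item Under $(\mathbf{BK})$, every ordinary class is zero.
\item Under $(\mathbf L)$, $\Sel(k-2)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Kummer theory gives $\Hf(\Q,\epsilon)=\Z^\times\otimes L=0$. The groups $\rH^0(G_\ell,\epsilon^2)$ vanish for all $\ell$, and so does $\rH^1(G,\epsilon^2)$ by \cite[Theorem 6.5]{Ta}. By local and global duality, $\epsilon^{-1}$ has no $\rH^2$ over $G_p$ or over $G$. Both dimensions now follow from the Euler characteristic formulas.

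For the other parts we make two local observations. First, at $\ell\neq p$ the unramified classes have codimension $\dim\rH^0(G_\ell,W^\vee(1))$ in $\rH^1(G_\ell,W)$. For $W=\rho_f(k-1)$, $\rho_f(k-2)$ and $\ad^0\rho_f$, the representation $W^\vee(1)$ is pure of weight $-1$, $-3$ and $-2$ respectively, by Deligne and Carayol \cite{Ca}. It therefore has no $G_\ell$-invariants, and all classes in $\rH^1(G,W)$ are unramified outside $p$.

Second, let $W$ be a crystalline representation of $G_p$ with a line $W^+$ on which $G_p$ acts by $\psi_a\epsilon^r$, where $r\geq1$ and $a\neq1$. Then $\rH^1_f(G_p,W^+)=\rH^1(G_p,W^+)$, as both have dimension one. Also $\rH^1_f(G_p,W)\to\rH^1_f(G_p,W/W^+)$ is surjective, since $\rH^1_f$ is right exact on crystalline representations \cite[Cor.~3.8.4]{BK}. So a class in $\rH^1(G_p,W)$ is crystalline as soon as its image in $\rH^1(G_p,W/W^+)$ is.

Applying this to $\rho_f^+(j)\subset\rho_f(j)$ gives $\Sel(j)\subset\Hf(\Q,\rho_f(j))$ for $j=k-1$, and also for $j=k-2$ when $k\geq3$. This proves (ii). It also proves (iv) for $k\geq3$, since then $\Hf(\Q,\rho_f(k-2))=0$ by \cite[Theorem 14.2]{Ka}. Applying it to $\mathfrak n\subset\mathfrak b$, where $\mathfrak n=\psi_\alpha^2\epsilon^{2k-3}$, gives (iii).

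There remains (iv) for $k=2$, where the argument is that of \cite[\S2.3]{BKl} and \cite[\S5.1]{BB}. A non-zero class in $\Sel(0)$ gives an infinite divisible subgroup of Greenberg's Selmer group of $\rho_f$ modulo a lattice. Restriction to $\Q(\mu_{p^\infty})$ has finite kernel, because $\rho_f$ has no invariants over that field. So the characteristic ideal of the dual Selmer group over $\Q(\mu_{p^\infty})$ vanishes at the point corresponding to $\rho_f$. By \cite[Theorem 17.4]{Ka} this ideal divides the $p$-adic $L$-function up to a power of $p$, contradicting $(\mathbf L)$.
\end{proof}

\section{Matrix coefficients and ordinarity of the extensions}\label{sec:gma}

\subsection{An adapted basis}\label{basis}
We construct the generalized matrix algebra of \cite[\S1.4]{BC09} in a basis suited to $G_p$. Let $K=\prod_\nu K_\nu$, where $K_\nu$ runs over algebraic closures of the residue fields at the minimal primes of $\cT$. Then $A\subset\cT\subset K$. By \cite[Theorem 1]{Tay}, $\Ps$ is the trace of a representation $\rho:G\to\GL_4(K)$ which is semisimple over each $K_\nu$. In particular the trace form on $\rho(K_\nu[G])$ is non-degenerate.

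Choose a Frobenius lift $g_0\in G_p$ and put $u=\epsilon(g_0)$. The eigenvalues of $\varrho(g_0)$ are
\[
1,\qquad\alpha u^{k-2},\qquad\alpha^{-1}u^{1-k},\qquad u^{-1}.
\]
Since $\alpha\neq1$ and $u\in\Z_p^\times$ can be chosen freely, we may assume that they are distinct. By Hensel's lemma they lift to the eigenvalues $\lambda_1,\lambda_+,\lambda_-,\lambda_3\in\cT$ of $\rho(g_0)$. After shrinking $\cU$, these lie in $A$ and their differences are units of $A$. Write $\rho$ and $\varrho$ in corresponding eigenbases $(e_1,e_+,e_-,e_3)$, and put
\[
E_a=\prod_{b\neq a}\frac{g_0-\lambda_b}{\lambda_a-\lambda_b}\in A[G],\qquad a\in\{1,+,-,3\}.
\]
Then $\rho(E_a)$ is the projector onto $e_a$, so
\begin{equation}\label{traces}
\rho_{aa}(g)=\Ps(E_ag),\qquad\rho_{ab}(g)\rho_{ba}(h)=\Ps(E_agE_bh).
\end{equation}
These expressions are continuous $A$-valued functions of $g$ and $h$, and they reduce modulo $\gm$ to the same expressions for $\varrho$.

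As $\varrho_2$ is irreducible, $\varrho_{+-}(g_1)\varrho_{-+}(g_2)\neq0$ for some $g_1,g_2$. Rescale $e_-$ so that $\rho_{+-}(g_1)=1$ and $\varrho_{+-}(g_1)=1$. By \eqref{traces}, the entries $\rho_{-+}(g)$, and then the entries $\rho_{+-}(g)$, lie in $\cT$ and lift those of $\varrho$. We remain free to rescale $e_1$ and $e_3$.

Group the basis into the blocks $\{e_1\},\{e_+,e_-\},\{e_3\}$, numbered $1,2,3$. Let $\cT_{ij}\subset K$ be the $\cT$-module spanned by the entries of the blocks $\rho_{ij}(g)$, $g\in G$. The algebra $\rho(\cT[G])$ contains the matrix units of the diagonal blocks. It therefore consists of all matrices whose $(i,j)$ block has entries in $\cT_{ij}$. Hence
\[
\cT_{ii}=\cT,\qquad\cT_{ij}\cT_{jm}\subset\cT_{im},\qquad\cT_{ij}\cT_{ji}\subset\gm\quad(i\neq j).
\]
The total reducibility ideal is \cite[Prop.~1.5.1]{BC09}
\[
\Itot=\cT_{12}\cT_{21}+\cT_{23}\cT_{32}+\cT_{13}\cT_{31}.
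\]
Modulo $\Itot$, each diagonal block $\rho_{ii}$ is a representation lifting $\varrho_i$.

For $\{i,j,m\}=\{1,2,3\}$, put $\cT'_{ij}=\cT_{im}\cT_{mj}$. The next lemma is a case of \cite[Theorem 1.5.5]{BC09}. We include the proof because we will also use it for $G_p$.

\begin{lemma}\label{cocycle}
For $i\neq j$ the module $\cT_{ij}$ is finitely generated. Sending a linear form $\theta$ to $c_\theta=\theta\circ\rho_{ij}$ defines an injection
\[
\Hom_\cT(\cT_{ij}/\cT'_{ij},L)\hookrightarrow\rH^1(G,\Hom(\varrho_j,\varrho_i)).
\]
\end{lemma}

\begin{proof}
If $\cT_{ij}$ has non-zero image in $K_\nu$, then so does $\cT_{ji}$, by non-degeneracy of the trace form. So multiplication by a sufficiently general $y\in\cT_{ji}$ embeds $\cT_{ij}$ in the Noetherian ring $\cT$. By the Artin--Rees lemma, $\theta$ factors through the image of $y\cT_{ij}$ in some $\cT/\gm^n$. Thus $c_\theta$ is continuous, by \eqref{traces}.

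Block multiplication gives $c_\theta(gh)=\varrho_i(g)c_\theta(h)+c_\theta(g)\varrho_j(h)$. Suppose that $c_\theta(g)=\varrho_i(g)X-X\varrho_j(g)$ for all $g$. We have $c_\theta(g_0)=0$, and $\varrho_i(g_0)$ and $\varrho_j(g_0)$ have no common eigenvalue. So $X=0$, whence $c_\theta=0$ and $\theta=0$.
\end{proof}

\subsection{Ordinarity}

\begin{lemma}\label{flag}
For $g\in G_p$, the matrix of $\rho(g)$ in the reordered basis $(e_+,e_1,e_3,e_-)$ is
\[
\begin{pmatrix}
\eta_+(g)&*&*&*\\
0&\rho_{11}(g)&\rho_{13}(g)&*\\
0&\rho_{31}(g)&\rho_{33}(g)&*\\
0&0&0&\eta_-(g)
\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{classical}(i) and the density of $\Sigma$, the elements $\eta_\pm(g_0)$ are roots of the characteristic polynomial of $\rho(g_0)$. Reducing modulo $\gm$ shows that $\eta_\pm(g_0)=\lambda_\pm$. Let $r\in A[G]$ be either $(g-\eta_+(g))E_+$ or $E_-(g-\eta_-(g))$. By Proposition \ref{classical}(i) again, $\rho_z(r)=0$ for all $z\in\Sigma$. Hence $\Ps(hr)=0$ for all $h\in G$, and so $\rho(r)=0$.
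\end{proof}

\begin{prop}\label{generators}
The modules $\cT_{12}/\cT'_{12}$ and $\cT_{23}/\cT'_{23}$ are generated by $s$ elements, and $\cT_{31}/\cT'_{31}$ by one element. Under $(\mathbf L)$ one has $\cT_{21}=\cT'_{21}$ and $\cT_{32}=\cT'_{32}$.
\end{prop}

\begin{proof}
Since $\varrho_2^\vee\simeq\varrho_2(1)$, the representation $\Hom(\varrho_j,\varrho_i)$ is
\[
\rho_f(k-1)\ \text{ for }ij=12,\,23;\qquad\rho_f(k-2)\ \text{ for }ij=21,\,32;\qquad\epsilon^{-1}\ \text{ for }ij=31 .
\]
Let $g\in G_p$. By Lemma \ref{flag}, $c_\theta(g)$ has image in $Le_+$ when $i=2$, and kills $e_+$ when $j=2$. In both cases it lies in the twist of the line $\rho_f^+$. So in the first four cases the class of $c_\theta$ lies in $\Sel(k-1)$ or $\Sel(k-2)$. We conclude by Lemma \ref{cocycle}, Proposition \ref{selmer} and Nakayama's lemma.
\end{proof}

\section{Crystallinity of the extensions in $\rH^1(\Q,\epsilon)$}\label{sec:crys}

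\subsection{A free module of rank two}
By Lemma \ref{flag}, the matrices
\[
P(g)=\begin{pmatrix}\rho_{11}(g)&\rho_{13}(g)\\ \rho_{31}(g)&\rho_{33}(g)\end{pmatrix},\qquad g\in G_p,
\]
form a representation of $G_p$ with trace $\Ps-\eta_+-\eta_-$.

\begin{prop}\label{ranktwo}
The modules $\cT_{13}$ and $\cT_{31}$ have non-zero image in every $K_\nu$. After rescaling $e_1$ and shrinking $\cU$, the map $P$ is a continuous representation $G_p\to\GL_2(A)$, and $\rho_{31}(h_0)=1$ for some $h_0\in G_p$. Its fibre at $z\in\Sigma$ is $P_z$.
\end{prop}

\begin{proof}
Let $g,h\in G_p$. By \eqref{traces}, $\rho_{13}(g)\rho_{31}(h)$ lies in $A$, and its value at $z\in\Sigma$ is the analogous product for $P_z$ in an eigenbasis of $g_0$. As $P_z$ is irreducible, these products do not all vanish at $z$. So they do not all vanish on any component of $\cU$. Since $A\to\cT$ is flat, they do not all vanish in any $K_\nu$. This gives the first assertion.

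Let $C\subset\cT_{31}$ be the $\cT$-span of $\rho_{31}(G_p)$. The proof of Lemma \ref{cocycle}, applied to $P$, embeds $\Hom_\cT(C,L)$ in $\rH^1(G_p,\epsilon^{-1})$, which is a line. Hence $C=\cT\rho_{31}(h_0)$ for some $h_0\in G_p$. By the first paragraph $\rho_{31}(h_0)\in K^\times$, so we can rescale $e_1$ to make it $1$.

By \eqref{traces}, the functions $\rho_{11}$, $\rho_{33}$ and $\rho_{13}=\rho_{13}\cdot\rho_{31}(h_0)$ are now continuous and $A$-valued. Choose a $\Q$-linear combination $y\in A$ of elements of $\rho_{13}(G_p)$ which is a unit in $K$. Then $y\rho_{31}$ is also continuous and $A$-valued. Its values on $G_p$ lie in $y\cT$ and generate a finitely generated ideal of $A$, so they lie in $yA$ after shrinking $\cU$. Multiplication by $y$ is a homeomorphism from $A$ onto the closed ideal $yA$. Thus $\rho_{31}|_{G_p}$ is continuous and $A$-valued too.

Finally, the fibre of $P$ at $z\in\Sigma$ has the same trace as the absolutely irreducible representation $P_z$, so the two are isomorphic.
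\end{proof}

We keep this normalization from now on. Let $J\subset\cT$ be the ideal generated by $\rho_{13}(G_p)$. Since $1\in\cT_{31}$, we have $J\subset\cT_{13}\subset\Itot$. Therefore $P/\gm P$ is an extension of the trivial character by $Le_3\simeq\epsilon^{-1}$.

\subsection{The crystalline period}
We use three general facts, valid for any continuous representation $P$ of $G_p$ on a finite free module over an affinoid algebra $A$ and any $F\in A^\times$.
\begin{itemize}
\item[(a)] There is a map $\partial:C^0\to C^1$ of finite projective $A$-modules such that
\[
\ker(\partial\otimes A')=\Dr(P\otimes A')^{\Gamma=1,\,\varphi=F},
\]
functorially in the finite-dimensional quotients $A'$ of $A$. Indeed, $(\varphi,\Gamma)$-cohomology is computed by a perfect complex in degrees $[0,2]$ and commutes with base change \cite[Theorems 4.4.3 and 4.4.5]{KPX}.
\item[(b)] The space in (a) is contained in $\Dc(P\otimes A')^{\varphi=F}$. The two are equal if $P\otimes A'$ is crystalline with non-negative weights (\cite[Theorem 3.6]{Be}, \cite[\S2.4]{BC09}).
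\item[(c)] $P$ has a Sen polynomial in $A[X]$, which commutes with base change and is multiplicative in exact sequences \cite{Sen}.
\end{itemize}

Put $M=Je_1\oplus\cT e_3$. This is a $G_p$-stable submodule of $P\otimes_A\cT$. Let $M_n$ be its image in $P/\gm^nP$. Reducing the second coordinate modulo $\gm$ gives an equivariant map $M_n\to\epsilon^{-1}$.

\begin{lemma}\label{period}
For each $n\geq1$ there is $w_n\in\Dc(M_n)^{\varphi=F}$ with non-zero image in $\Dc(\epsilon^{-1})$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $C^0$. By (b) and Proposition \ref{classical}(i), $\partial$ has a non-zero kernel at every $z\in\Sigma$. So all its $r\times r$ minors vanish. At $\pi_\alpha$ the kernel has dimension at most one, since $F\equiv p\pmod\gm$ and $P/\gm P$ has constituents $1$ and $\epsilon^{-1}$. So some $(r-1)\times(r-1)$ minor is a unit in $\cT$. It follows that $\ker(\partial\otimes\cT)$ contains a vector which is non-zero in $C^0\otimes L$. By (a) and (b), its reductions are elements $w_n\in\Dc(P/\gm^nP)^{\varphi=F}$ with non-zero image in $\Dc(P/\gm P)$.

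The quotient of $P/\gm^nP$ by $M_n$ is $\cT/(J+\gm^n)$, a successive extension of trivial representations. So $\varphi$ is unipotent on its $\Dc$. But $(\varphi-p)^nw_n=0$, and hence $w_n\in\Dc(M_n)$. Finally, the map $M_n\to P/\gm P$ factors through $M_n\to\epsilon^{-1}$.
\end{proof}

\begin{prop}\label{crys}
For every linear form $\theta$ on $\cT_{13}/\cT'_{13}$, the class of $c_\theta$ in $\rH^1(G,\epsilon)$ is crystalline at $p$.
\end{prop}

\begin{proof}
Let $V$ be the representation $\left(\begin{smallmatrix}1&c_\theta\\0&\epsilon^{-1}\end{smallmatrix}\right)$ of $G_p$. The map
\[
M\to V,\qquad xe_1+x'e_3\mapsto(\theta(x),\,x'\bmod\gm)
\]
is equivariant. For large $n$ we have $J\cap\gm^n\subset\gm J$, so it factors through $M_n$. By Lemma \ref{period}, $\Dc(V)\to\Dc(\epsilon^{-1})$ is surjective. Hence $\dim\Dc(V)=2$.
\end{proof}

The same period controls the reducibility locus. Let $L[\delta]$ be the ring of dual numbers.

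\begin{prop}\label{characters}
Let $v:\cT\to L[\delta]$ be an $L$-algebra homomorphism killing $\Itot$. Then $v\circ\rho_{11}=1$, $v\circ\rho_{33}=\epsilon^{-1}$, $v(F)=p$ and $v(\kappa_1)=v(\kappa_2)$.
\end{prop}

\begin{proof}
Put $\chi_i=v\circ\rho_{ii}$ for $i=1,3$. These are characters of $G$ deforming $1$ and $\epsilon^{-1}$. Since $\Hom(G,L)=L\cdot\log\epsilon$, a first-order deformation of a character of $G$ is determined by its Sen weight.

The map $xe_1+x'e_3\mapsto v(x')$ is an equivariant map $M_2\to\chi_3$. It sends $w_2$ to an element $w\in\Dc(\chi_3)^{\varphi=v(F)}$ whose image in $\Dc(\chi_3/\delta)$ is non-zero. So $w$ and $\delta w$ are independent over $L$, and $\chi_3$ is crystalline. Its Sen weight is therefore exactly $1$. Thus $\chi_3=\epsilon^{-1}$, and $v(F)=p$.

By (c) and the density of $\Sigma$, the Sen polynomial of $P$ is $X(X-\kappa_1+\kappa_2-1)$. As $P\otimes_vL[\delta]$ is an extension of $\chi_1$ by $\chi_3$, we get
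\[
(X-\mathrm{wt}\,\chi_1)(X-1)=X\big(X-v(\kappa_1-\kappa_2)-1\big).
\]
Setting $X=1$ gives $v(\kappa_1)=v(\kappa_2)$. Setting $X=0$ gives $\mathrm{wt}\,\chi_1=0$, so $\chi_1=1$.
\end{proof}

\section{Ramification at $\ell\mid N$ and stability of the components}\label{sec:stable}

\begin{lemma}\label{minor}
If $\ell\mid N$ and $\sigma\in I_\ell$, then $\rho_{13}(\sigma)\in\cT_{12}\cT_{23}$.
\end{lemma}

\begin{proof}
Let $d$ be the codimension of the $I_\ell$-invariants in $\rho_f$, or equivalently in $\varrho$. An element $\tau$ of wild inertia has finite order in every $\rho_z$, $z\in\cU$. So the function $\Ps(\tau)$ takes only countably many values, and is constant because $\cU$ is connected. Hence $\rho_z$ and $\varrho$ have the same Swan conductor. The conductor exponent of $\varrho$ is $\mathrm{ord}_\ell(N)$ by \cite{Ca}. By Proposition \ref{classical}(ii), the $I_\ell$-invariants of $\rho_z$ therefore have codimension at most $d$ for $z\in\Sigma$.

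We transfer this bound to $\rho$. Let $\mathfrak a\subset\Q[G]$ be the left ideal generated by the elements $\tau-1$, $\tau\in I_\ell$. For $r\in\mathfrak a$ and $z\in\Sigma$, the matrix $\rho_z(r)$ has rank at most $d$. Since $\Tr\bigwedge^{d+1}\rho(r)$ is a universal polynomial in the $\Ps(r^n)$, it vanishes by density. The polynomial function $\Tr\bigwedge^{d+1}$ then vanishes on the $K_\nu$-span of $\rho(\mathfrak a)$. This span is a left ideal of a semisimple algebra, so it is generated by an idempotent $e$. From
\[
\binom{\operatorname{rank}e}{d+1}=\Tr{\textstyle\bigwedge^{d+1}}e=0
\]
we get $\operatorname{rank}e\leq d$. Thus the rows of all the matrices $\rho(\tau)-1$, $\tau\in I_\ell$, together span a space of dimension at most $d$ over each $K_\nu$.

The rows of the matrices $\varrho_2(\tau)-1$ span a space of dimension exactly $d$. So among the above rows we can choose $d$ with index in $\{+,-\}$, and $d$ columns with index in $\{+,-\}$, such that the resulting matrix $Q$ lies in $\GL_d(\cT)$. Adjoin row $1$ of $\rho(\sigma)-1$ and column $3$. By the rank bound,
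\[
\det\begin{pmatrix}Q&y\\x&\rho_{13}(\sigma)\end{pmatrix}=0,
\]
where $x$ has entries in $\cT_{12}$ and $y$ has entries in $\cT_{23}$. Hence $\rho_{13}(\sigma)=xQ^{-1}y\in\cT_{12}\cT_{23}$.
\end{proof}

\begin{thm}\label{key}
One has $\cT_{13}=\cT_{12}\cT_{23}$.
\end{thm}

\begin{proof}
Let $\theta$ be a linear form on $\cT_{13}/\cT'_{13}$. The cocycle $c_\theta$ is crystalline at $p$ by Proposition \ref{crys}, and vanishes on $I_\ell$ for $\ell\mid N$ by Lemma \ref{minor}. So its class lies in $\Hf(\Q,\epsilon)=0$. By Lemma \ref{cocycle} we have $\theta=0$, and Nakayama's lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Fix $\nu$. The modules $\cT_{13}$ and $\cT_{31}$ are non-zero in $K_\nu$ by Proposition \ref{ranktwo}. By Theorem \ref{key} so are $\cT_{12}$ and $\cT_{23}$, and then so are $\cT_{21}\supset\cT_{23}\cT_{31}$ and $\cT_{32}\supset\cT_{31}\cT_{12}$. Hence $\rho(K_\nu[G])=\mathrm M_4(K_\nu)$.

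An irreducible affinoid of dimension $2$ through $\pi_\alpha$ contains the branch of $\Spec\cT$ attached to some $\nu$. Choose $h_1,\dots,h_{16}\in G$ whose images form a basis of $\mathrm M_4(K_\nu)$. The function $\det(\Ps_\cE(h_ih_j))$ is then non-zero on this affinoid, and $\Ps_\cE$ is absolutely irreducible wherever it does not vanish.
\end{proof}

\section{The reducibility locus and smoothness of $\cE_\Delta$ at $\pi_\alpha$}\label{sec:smooth}

\begin{prop}\label{count}
Assume $(\mathbf L)$. Then
\[
\Itot=\cT_{12}\cT_{21}=\cT_{23}\cT_{32}=\cT_{13}\cT_{31}=\cT_{12}\cT_{23}\cT_{31},
\]
and this ideal is generated by $s^2$ elements.
\end{prop}

\begin{proof}
Theorem \ref{key} and Proposition \ref{generators} give
\[
\cT_{13}=\cT_{12}\cT_{23},\qquad\cT_{21}=\cT_{23}\cT_{31},\qquad\cT_{32}=\cT_{31}\cT_{12}.
\]
The stated equalities follow. Moreover $\cT'_{12}=\cT_{13}\cT_{32}=\Itot\cT_{12}$, and in the same way $\cT'_{23}=\Itot\cT_{23}$ and $\cT'_{31}=\Itot\cT_{31}$. By Proposition \ref{generators} and Nakayama's lemma, the modules $\cT_{12}$, $\cT_{23}$ and $\cT_{31}$ are generated by $s$, $s$ and $1$ elements.
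\end{proof}

In particular all non-trivial partitions of the three constituents have the same reducibility ideal \cite[Prop.~1.5.1]{BC09}, and the reducibility locus is $\Spec\cT/\Itot$.

\begin{prop}\label{tangent}
Assume $(\mathbf{BK})$. Then $\gm=\Itot+(\kappa_2-k)$.
\end{prop}

\begin{proof}
It suffices to show that an $L$-algebra homomorphism $v:\cT\to L[\delta]$ killing $\Itot$ and $\kappa_2-k$ takes values in $L$. By Proposition \ref{characters} we have $v(\kappa_1)=k$, so the weight is constant along $v$.

Consider the deformation $\tilde\varrho_2=v\circ\rho_{22}$ of $\varrho_2$. By Lemma \ref{flag}, it is upper triangular on $G_p$, with diagonal characters
\[
\psi_{v(U_0)}\,\epsilon^{k-2}\qquad\text{and}\qquad\psi_{v(U_0)}^{-1}\,\epsilon^{1-k}.
\]
Its determinant has Sen weight $1$, so it equals $\epsilon^{-1}$. Thus $\tilde\varrho_2$ defines an ordinary class in $\rH^1(G,\ad^0\rho_f)$, which is zero by Proposition \ref{selmer}(iii).

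So $\tilde\varrho_2$ is isomorphic to the constant deformation. Its trace lies in $L$, and so does the simple eigenvalue $v(U_0)u^{k-2}$ of $\tilde\varrho_2(g_0)$. Together with Proposition \ref{characters}, this shows that $v$ sends $U_0$, $U_1=FU_0$ and all values of $\Ps$ into $L$. Hence $v$ is constant on the weight and on all Hecke operators, and $v(\cT)=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Propositions \ref{count} and \ref{tangent}, the ideal $\gm$ is generated by $\kappa_2-k$ and $s^2$ further elements. This gives $\dim\mathfrak t_{\pi_\alpha}\leq1+s^2$ and $\dim\mathfrak t^0_{\pi_\alpha}\leq s^2$. The lower bound holds because $\dim\cT=2$.

The family $\mathrm{SK}(\cF)$ gives a homomorphism from $\cT$ to the local ring $\cO_\cF$ of $\cF$ at $f_\alpha$. Over $\cO_\cF$ the pseudo-character splits as a sum of lifts of the three $\Tr\varrho_i$, so this homomorphism kills $\Itot$. It kills no power of $\kappa_2-k$, because the weight varies along $\cF$. The maximal ideal of $\cT/\Itot$ is thus generated by an element which is not nilpotent. Hence $\cT/\Itot$ is a discrete valuation ring, and it injects into $\cO_\cF$. So the reducibility locus is the curve $\mathrm{SK}(\cF)$, and it is irreducible and regular.

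If $s=1$, then $\gm$ has two generators. So $\cT$ is regular and $\cE_\Delta$ is smooth at $\pi_\alpha$. The height one prime $\Itot$ is principal by Proposition \ref{count}.
\end{proof}

\end{document}
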